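\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sh}{sh}
\newcommand{\algbox}[1]{\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\medskip}

\begin{document}

\title{Optimal Synchronization of Rotations\\ on Arbitrary Graphs in Nearly Linear Time}
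\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the synchronization problem, unknown orthogonal or unitary matrices sit at the vertices of a graph, and each edge carries a measurement of the ratio of its endpoints, corrupted by Gaussian noise. We give a nearly linear time algorithm whose mean squared error, for every pair of vertices, is within a factor $1+\eps$ of the best achievable by any estimator.

The algorithm works on every graph with polynomially bounded weights whose effective resistances, with noise variances taken as edge resistances, are at most $(\eps/\log n)^{O(1)}$. Up to the logarithmic factors, such a condition is necessary for accurate estimation. The graph need not expand, and individual measurements may be almost pure noise.
\end{abstract}

\section{Introduction}

We present an algorithm that estimates $n$ unknown rotations from noisy measurements of some of their ratios. This problem, known as \emph{synchronization} or \emph{rotation averaging} \cite{Gov04,Sin11}, is a basic step in robot mapping, structure from motion and cryo-electron microscopy. The algorithm has two properties.
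\begin{enumerate}
\item It runs in nearly linear time, and neither its speed nor its tolerance of noise depends on the spectral gap of the measurement graph. The known error bounds for eigenvector methods and low-rank relaxations on general graphs deteriorate with the second Laplacian eigenvalue \cite{BSS13,DRL22,MB24}. On a three-dimensional mesh they require polynomially small noise. Inverse polylogarithmic noise suffices for us.
\item It is statistically optimal, including the leading constant, for every pair of vertices. Boumal, Singer, Absil and Blondel \cite{BSAB14} showed that the Cram\'er--Rao bound for synchronization is given by effective resistance, and presented evidence that the bound might be achievable. Fast estimators with the optimal constant are known for complete and Erd\H{o}s--R\'enyi graphs \cite{GZ23,Zha22}.
\end{enumerate}
When the unknowns are real numbers, one Laplacian linear system gives the optimal estimator \cite{BH07}. For rotations the likelihood is not concave, and one cannot linearize it without a good initial estimate. Practical methods for finding one are still being developed \cite{HLT26}. To our knowledge it was open whether a nearly linear time algorithm could come within even a polylogarithmic factor of the optimal error on general graphs at these noise levels. On grids of dimension at least three, Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS18} obtain nontrivial correlation with the truth at constant noise. That is more noise than we allow, but their argument uses the structure of the grid.

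Our algorithm repeatedly removes a constant fraction of the vertices, joining the others by edges whose measurements are products along short walks. This creates too many edges. We cannot simply keep a reweighted sample of them, because increasing the weight of a measurement does not decrease its noise. So we first split the graph into expanders and solve the problem inside each one. The measurements in an expander are then consistent, and a sample of its edges retains nearly all the information they held. The edges left outside the expanders have little total weight, and we carry them to the next level.

The errors in the new measurements are dependent and not Gaussian. We control them by showing that they are Lipschitz functions of the original noise, and that each level increases the Lipschitz constant only slightly. A symmetry forces them to have mean zero. Gaussian concentration then keeps all of them small, and the Poincar\'e inequality gives the sharp constant.

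The scheme of alternately sparsifying and eliminating a diagonally dominant set, and the procedure we use to choose that set, are due to Kyng, Lee, Peng, Sachdeva and Spielman \cite{KLPSS16}. We sample Schur complements by the random walks of \cite{DGGP19}, as Sachdeva and Zhao \cite{SZ23} do for linear systems, and we sparsify expanders as in \cite{ST11,SS11}. Inside an expander we use a path-averaging estimator in the spirit of \cite{AMMSS18}, followed by Govindu's iteration in the Lie algebra \cite{Gov04}. Each step uses fresh noise, a device familiar from \cite{JNS13}.

\subsection{Synchronization and Effective Resistance}

Fix an integer $r$. Let $\GG$ be $SO(r)$ or $O(r)$ with $r\ge2$, or $U(r)$ with $r\ge1$. We view the $r\times r$ matrices, real in the first two cases and complex in the third, as a Euclidean space with inner product $\ip AB=\mathrm{Re}\,\mathrm{tr}(A^*B)$ and norm $|A|$. The Lie algebra $\lie$ of $\GG$ consists of the skew-Hermitian matrices, and $\Pi(A)=(A-A^*)/2$ is the orthogonal projection onto it.

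The input is a connected simple graph with $n$ vertices and $m$ edges. Each vertex $v$ has an unknown $g_v\in\GG$. For each edge $e=(u,v)$ we are given $\sigma_e>0$ and
\[
Y_e=g_ug_v^{-1}+\sigma_eW_e ,
\]
where the $W_e$ are independent standard Gaussian matrices. The reversed edge carries $Y_e^*$. We give $e$ the weight $c_e=\sigma_e^{-2}$. Let $R(u,v)$ be the effective resistance between $u$ and $v$ in this weighted graph, and let $R_{\max}$ be its maximum over all pairs.

We assume that $n^{-b}\le c_e\le n^{b}$ for a constant $b$. All constants may depend on $r$ and $b$, and $\log n$ is to base $2$. We charge unit time for real arithmetic, for drawing a Gaussian, and for the exponential, the logarithm and the nearest element of $\GG$ of an $r\times r$ matrix.

\begin{theorem}[Fast synchronization]\label{thm:main}
There are a constant $\kappa$ and a randomized algorithm with the following guarantee. If $0<\eps\le1/2$ and $R_{\max}\le(\eps/\log n)^{\kappa}$, then in time $O(m(\eps^{-1}\log n)^{\kappa})$ the algorithm returns $x_v\in\GG$ such that, for every $g$ and all vertices $u,v$,
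\[
\E\,\bigl|x_ux_v^{-1}-g_ug_v^{-1}\bigr|^2\le(1+\eps)\,\dim\GG\cdot R(u,v).
\]
\end{theorem}

The following form of the Cram\'er--Rao bound of \cite{BSAB14} applies to biased estimators as well. We include its short proof for completeness.

\begin{proposition}\label{pro:lower}
Let the $g_v$ be independent and uniform in $\GG$, fix $u\neq v$, and let $\mathcal R=\dim\GG\cdot R(u,v)$. Every estimator of $g_ug_v^{-1}$ has mean squared error at least $\mathcal R/(1+\sqrt{\mathcal R})^2$.
\end{proposition}

So the constant in Theorem~\ref{thm:main} cannot be improved, and no method has small error on all pairs unless $R_{\max}$ is small.

Section~\ref{sec:overview} describes the algorithm and derives Theorem~\ref{thm:main} from six lemmas. The lemmas and Proposition~\ref{pro:lower} are proved in the appendices.

\section{Background}

\paragraph{Parameters.}
We prove Theorem~\ref{thm:main} with $1+O(\eps\log n)$ in place of $1+\eps$, assuming that $\eps\log n$ is at most a small constant. Rescaling $\eps$ gives the stated form. Let
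\[
\ell=\eps^{-1}\log n,\qquad \eta=\ell^{-\kappa_0},\qquad \tau=\eta^{-8},\qquad\text{and assume } R_{\max}\le\eta^{9}.
\]
The notation $\Ot$ and $\Omt$ hides factors of $\ell^{O(1)}$ \emph{whose exponents do not depend on $\kappa_0$}. We choose the constant $\kappa_0$ last, so that each of the finitely many expressions $\Ot(\eta)$ below is at most $\eps$. As $R(u,v)\ge n^{-b-1}$ for $u\neq v$, the numbers $\ell$, $1/\eta$ and $\tau$ are at most $n^{b+1}$. ``With high probability'' means with probability at least $1-n^{-B}$, where $B$ is a sufficiently large constant that is fixed before $\kappa_0$.

\paragraph{Networks.}
A \emph{network} $H$ is a weighted multigraph without loops. Functions on its vertices and edges take values in $\lie$, and an edge function changes sign when the edge is reversed. Inequalities between quadratic forms of scalar functions apply to such functions coordinate by coordinate. With $d_v$ the weighted degree of $v$, we write
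\[
(\nabla z)_{(u,v)}=z_u-z_v,\quad (\dv y)_u=\sum_{e=(u,v)}c_ey_e,\quad \norm{y}_H^2=\sum_ec_e|y_e|^2,\quad |z|_D^2=\sum_vd_v|z_v|^2 .
\]
We have $\norm{\nabla z}_H\le\sqrt2\,|z|_D$. The effective resistance $R_H(u,v)$ is the least number such that
\begin{equation}\label{eq:res}
|z_u-z_v|^2\le R_H(u,v)\norm{\nabla z}_H^2\quad\text{for all }z .
\end{equation}
Let $\vol=\sum_vd_v$ and $\bar z=\sum_vd_vz_v/\vol$. We say that $H$ has \emph{gap} $\lambda\le1$ if $\norm{\nabla z}_H^2\ge\lambda|z-\bar z|_D^2$ for all $z$.

We use the following known results.

\begin{fact}[{\cite[Theorems 3.20 and 5.6]{BLM13}}]\label{fact:gauss}
Let $q$ be a real $\Lambda$-Lipschitz function of a standard Gaussian vector. Then $\mathrm{Var}(q)\le\E|\mathrm{grad}\,q|^2$ and $\Pr[|q-\E q|>t\Lambda]\le2e^{-t^2/2}$.
\end{fact}

\begin{fact}[Matrix Bernstein \cite{Tro12}]\label{fact:bern}
Consider independent random positive semidefinite matrices of dimension $n^{O(1)}$ whose expectations sum to at most $I$. Suppose that each is either deterministic or of norm at most a sufficiently small multiple of $\eps^2/\log n$. With high probability, their sum is within $\eps/2$ of its expectation in operator norm.
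\end{fact}

\begin{theorem}[{\cite[Theorem 4.1]{SW19}}]\label{thm:sw}
Given $\phi\in(0,1)$ and a graph with $M$ edges, loops allowed, with polynomially bounded weights of total $\mathcal W$, one can partition the vertices in time $O(M\phi^{-1}\log^5M)$ so that the following holds with high probability in $M$. The edges between parts have total weight $O(\phi\mathcal W\log^3M)$. Every cut inside a part has weight at least $\phi$ times the smaller of the volumes of its two sides, where volumes are measured in the whole graph.
\end{theorem}

Finally, a Gaussian measurement can be split into independent ones.

\begin{fact}\label{fact:split}
Let $Y=A+\sigma W$, and let $\alpha_j>0$ sum to $1$. Draw independent Gaussian matrices $Z_j$ of variance $\sigma^2/\alpha_j$, and set $Y^{(j)}=Y+Z_j-\sum_i\alpha_iZ_i$. Then $Y^{(j)}=A+\sigma\alpha_j^{-1/2}W^{(j)}$, where the $W^{(j)}$ are independent standard Gaussians.
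\end{fact}

One checks this by computing covariances. We call $Y^{(j)}$ a \emph{copy} with \emph{share} $\alpha_j$.

\section{Overview of the algorithm}\label{sec:overview}

The algorithm first builds a sequence of shrinking networks, without looking at the measurements. It then passes measurements down this sequence, and finally passes estimates back up.

\subsection{Elimination Chains}

In the next two lemmas, $H$ is a network with $2\le N\le n$ vertices, $\Ot(m)$ edges, and weights between $n^{-O(1)}$ and $n^{O(1)}$. Both constructions take time $\Ot(m)$ and succeed with high probability.

\begin{lemma}\label{lem:decomp}
We can partition the edges of $H$ into networks $X_1,X_2,\dots$ and a set $L$ of \emph{light} edges, and find a reweighted subgraph $S_i$ of each $X_i$, so that
\begin{enumerate}
\item[(a)] each $X_i$ has gap $\lambda=\Omt(1)$ and minimum weighted degree $\Omt(\tau)$;
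\item[(b)] $L$ has total weight at most $\tau N$;
\item[(c)] $(1-\eps)\norm{\nabla z}_{X_i}^2\le\norm{\nabla z}_{S_i}^2\le(1+\eps)\norm{\nabla z}_{X_i}^2$ for all $z$; and
\item[(d)] $S=\bigcup_iS_i$ has $\Ot(N)$ edges, each of weight $\Omt(\tau)$.
\end{enumerate}
\end{lemma}

We next split the vertices into a set $F$ to be eliminated and a set $C$ to be kept. Every edge function $y$ on $S$ has an orthogonal decomposition
\[
y=\nabla f+\zeta,\qquad f=0\text{ on }C,\qquad \dv\zeta=0\text{ on }F ,
\]
where the divergence is taken in $S$. We call $f$ the \emph{fine part} of $y$. For a walk $p$ in $S$, let $y(p)$ be the sum of $y$ along $p$.

Each $v\in F$ will have an \emph{anchor}, which is an edge of $S$ from $v$ to a vertex $\pi(v)\in C$. For $v\in C$ let $\pi(v)=v$. The next network $H'$ has vertex set $C$. It has an edge $(\pi(u),\pi(v))$ of weight $c_e$ for each light edge $e=(u,v)$. It also has an edge of weight $c_p$ joining the ends of each walk $p$ in a collection $Q$. Loops are discarded.

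\begin{lemma}\label{lem:elim}
Suppose that all effective resistances in $H$ are at most $2\eta^9$. We can find $F$ with $N/32\le|F|<N$, anchors, and a collection $Q$ of $\Ot(N)$ walks in $S$, each with ends in $C$, length $O(\log n)$ and weight $\Omt(\tau)$, so that the following hold.
\begin{enumerate}
\item[(a)] At least half of the weighted degree in $S$ of each $v\in F$ comes from edges to $C$, and an $\Omt(1)$ fraction comes from its anchor.
\item[(b)] For $y$ on $S$, let $a_v$ be the value of $y$ on the anchor of $v$, with $a_v=0$ on $C$. Then $\sum_{e=(u,v)\in L}c_e(|a_u|+|a_v|)^2\le\eps^2\norm{y}_S^2$.
\item[(c)] For $y=\nabla f+\zeta$ as above, $\bigl|\sum_{p\in Q}c_p|y(p)|^2-\norm{\zeta}_S^2\bigr|\le\eps\norm{y}_S^2$.
\item[(d)] The walks through an edge $e$ of $S$, counted with multiplicity, have total weight at most $2c_e$.
\item[(e)] If $z$ is a vertex function and $f$ is the fine part of $\nabla z$, then $\norm{\nabla(z-f)}_S^2\le2\norm{\nabla z}_{H'}^2$ and
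\[
\norm{\nabla z}_H^2\le(1+O(\eps))\left(\norm{\nabla z}_{H'}^2+\norm{\nabla f}_S^2\right).
\]
\end{enumerate}
\end{lemma}

Part (c) concerns all edge functions, not only gradients, because noise is not a gradient.

\begin{definition}[Elimination chain]
Let $H_0$ be the input graph. Obtain $H_{k+1}$ from $H_k$ by Lemmas~\ref{lem:decomp} and~\ref{lem:elim}, and stop when one vertex remains. We write $S^{k}$ for the network $S$ built from $H_k$.
\end{definition}

The chain has $O(\log n)$ levels. Any function on $C$ extends to a $z$ with $f=0$, so (e) and \eqref{eq:res} show that resistances grow by a factor of at most $1+O(\eps)$ per level. They therefore stay below $2\eta^9$. Each level adds $\Ot(n)$ edges and multiplies the total weight by at most $3$. So the hypotheses of the lemmas hold throughout, and we build the chain in time $\Ot(m)$.

\subsection{Flattening an Expander}

Consider one of the networks $X=X_i$, with degrees measured in $X$, degree matrix $D$ and minimum degree $\mu$. Let $P=I-\frac12D^{-1}\dv\nabla$ be its lazy random walk. Fix $T=\Ot(1)$ so that $(1-\lambda/2)^T\le\eta^3\mu/\vol$ for every such $X$ in the chain. We solve least squares problems in $X$ with the operator
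\[
K=\frac12\sum_{t<T}P^tD^{-1}\dv .
\]

Let $J$ be a sufficiently large multiple of $\log^2n$. At the start we split each input measurement into $T+J$ copies. The last has share $1-\eps$, and the others have equal shares $\Omt(1)$. An edge of $H_k$ is \emph{raw} if it is an input edge that was light at every earlier level. Every other edge carries a single element of $\GG$, which serves as all of its copies.

\algbox{$\textsc{Flatten}(X_i)$. Each round of Steps 1 and 3 uses the next copy of every measurement.
\begin{enumerate}
\item Pick a vertex $o$. Set $Z_o=I/d_o$ and $Z_u=0$ elsewhere. For $T$ rounds, set
\[
Z_u\leftarrow\frac12Z_u+\frac1{2d_u}\sum_{e=(u,v)}c_eY_eZ_v\quad\text{for all $u$ simultaneously}.
\]
\item Let $x_u$ be an element of $\GG$ nearest to $\vol\cdot Z_u$.
\item For $J$ rounds, set $\rho_e=\Pi(x_u^{-1}Y_ex_v)$ for $e=(u,v)$, then $\theta=K\rho$, then $x_u\leftarrow x_u\exp(\theta_u)$.
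\item Give each edge $(u,v)$ of $S_i$ the measurement $x_ux_v^{-1}$.
\end{enumerate}}

\subsection{The main algorithm}

\algbox{\textsc{Synchronize}
\begin{enumerate}
\item Build the elimination chain and split the measurements.
\item For $k=0,1,2,\dots$
\begin{enumerate}
\item Run \textsc{Flatten} on every $X_i$ of level $k$. Let $A_v$ be the resulting measurement on the anchor of $v\in F$, and let $A_v=I$ for $v\in C$.
\item Give the edge of each walk in $Q$ the product of the measurements along the walk.
\item Replace each copy $Y_e$ on a light edge $e=(u,v)$ by $A_u^{-1}Y_eA_v$.
\end{enumerate}
\item Set $x=I$ at the last vertex. For each level $k$, from last to first,
\begin{enumerate}
\item set $x_v=A_vx_{\pi(v)}$ for $v\in F$;
\item for $O(\log n)$ rounds, using the edges and degrees of $S^k$, set
\[
x_v\leftarrow x_v\exp\Bigl(\sum_{e=(v,u)}\frac{c_e}{d_v}\log(x_v^{-1}Y_ex_u)\Bigr)\quad\text{for all $v\in F$ simultaneously}.
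\]
\end{enumerate}
\end{enumerate}}

This takes time $\Ot(m)$. If an operation is undefined or the time bound is exceeded, the algorithm returns identity matrices.

For the analysis, fix a chain for which the lemmas hold. Replace each measurement $Y_{(u,v)}$ by $g_u^{-1}Y_{(u,v)}g_v$ and each estimate $x_u$ by $g_u^{-1}x_u$. This preserves the law of the noise and the form of every step. It only multiplies the estimates of one call to \textsc{Flatten}, or of Step 3, on the right by a common group element, and it may change how ties are broken. Right multiplication commutes with the updates and leaves the ratios $x_ux_v^{-1}$ unchanged, and our proofs allow any rule for ties. \emph{We may therefore assume that $g_v=I$ for all $v$.}

Each copy on a raw edge then has the form $U(I+\sigma_e\alpha^{-1/2}W)V$, where $U,V\in\GG$ depend only on copies that have already been used. We call $UV$ the \emph{group part} of the edge. The group part of any other edge is its measurement.

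\begin{lemma}\label{lem:init}
Condition on all copies used before a call to \textsc{Flatten}, and suppose that the group parts of its edges are within $2\eta^3$ of $I$. With high probability, $|\log x_u|\le\eta^2$ for all $u$ after Step~2.
\end{lemma}

\subsection{The Model Run}\label{sec:model}

We compare the downward pass to a computation in $\lie$ that is Lipschitz everywhere. Let $\hat a$ be the point nearest to $a$ in the ball of radius $\eta$ about $0$ in $\lie$, and define
\[
a\oplus a'=a+a'+\bigl(\log(e^{\hat a}e^{\hat a'})-\hat a-\hat a'\bigr),\qquad \sh(a)=a+\bigl(\Pi(e^{\hat a})-\hat a\bigr).
\]
On arguments of norm at most $\eta$, these equal $\log(e^ae^{a'})$ and $\Pi(e^a)$.

The input to the \emph{model run} is a standard Gaussian vector $w$. It has a component $w_e^{j}\in\lie$ for each input edge $e$ and each $1\le j\le J$. Let $\alpha_j$ be the share used in round $j$ of Step 3 of \textsc{Flatten}. Set $\nu_e^{j}=\sigma_e\alpha_j^{-1/2}w_e^{j}$ on raw edges, and $\nu_e^{j}=0$ on the others.

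The run maintains a value $\xi_e\in\lie$ on each edge, which stands for the logarithm of the group part. On $H_0$ these values are $0$. In each $X_i$ the run starts from $z=0$, and for $j=1,\dots,J$ it sets
\begin{equation}\label{eq:model}
\rho_{e}=\sh\bigl((-z_u)\oplus\xi_e\oplus z_v\bigr)+\nu_e^{j}\ \text{ for }e=(u,v),\qquad\theta=K\rho,\qquad z_u\leftarrow z_u\oplus\theta_u\oplus(-\bar z).
\end{equation}
It then sets $\psi_{(u,v)}=z_u\oplus(-z_v)$ on $S_i$. The edge of a walk receives the $\oplus$-sum of $\psi$ along the walk. A light edge receives $(-a_u)\oplus\xi_e\oplus a_v$, where $a_v$ is the value of $\psi$ on the anchor of $v$, and $a_v=0$ on $C$. We write $\psi^k$ for the function $\psi$ on $S^k$, and $f^k$ for its fine part.

For two inputs $w\ne w'$ and a quantity $q$ of the run, let $\dot q=(q(w')-q(w))/|w'-w|$. The next lemma is the main step of the analysis.

\begin{lemma}\label{lem:lip}
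For all $w\neq w'$,
\begin{equation}\label{eq:budget}
\max_k\|\dot\psi^k\|_{S^k}\le3\qquad\text{and}\qquad\sum_k\|\nabla\dot f^k\|_{S^k}^2\le1+O(\eps\log n).
\end{equation}
Every $\xi_e$, every $\psi_e$, and every argument of $\oplus$ or $\sh$ is an $\Ot(\eta^4)$-Lipschitz function of $w$. With high probability they all have norm at most $\eta^3$.
\end{lemma}

The model run starts each expander at the truth, which the algorithm cannot do. However, the starting point is soon forgotten.

\begin{lemma}\label{lem:couple}
We can couple the algorithm with the model run so that, with high probability, the measurement on each edge $e$ of each $S^k$ is the exponential of an element within $n^{-B}\eta^3$ of $\psi^k_e$.
\end{lemma}

\subsection{Back-Substitution and the Error Bound}

Step 3 of \textsc{Synchronize} reads only the measurements on the networks $S^k$. To first order, it adds up the fine parts.

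\begin{lemma}\label{lem:up}
Run Step 3 on measurements $\exp(\psi^k_e)$ with $|\psi^k_e|\le\eta$. Then $|\log x_v|\le\Ot(\eta)$ for all $v$, and the map from $\psi$ to $\log x$ is smooth and $\Ot(1)$-Lipschitz in the maximum norms. If $\dot x$ is the derivative of $x$ in a direction $\dot\psi$ that satisfies \eqref{eq:budget}, then $\delta_v=x_v^{-1}\dot x_v$ satisfies
\[
\norm{\nabla\delta}_{H_0}^2\le1+O(\eps\log n).
\]
\end{lemma}

Let $\Sigma$ be the group of conjugations by $O(r)$ in the real cases. For $U(r)$, let it be generated by conjugations by $U(r)$ and by entrywise complex conjugation. It acts on $\GG$ by automorphisms and on $\lie$ by isometries, and $0$ is the only element of $\lie$ that it fixes. Acting on all components of $w$ at once preserves the law of $w$. Hence
\begin{equation}\label{eq:sym}
\text{every integrable $\Sigma$-equivariant function from $w$ to $\lie$ has mean zero.}
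\end{equation}
All operations in the model run and in Step 3 are equivariant.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u\ne v$. Let $M(w)=\max_{k,e}|\psi^k_e|$. On the open set where $M<\eta$, apply Step 3 to the values of the model run, and let $h(w)=\log(x_ux_v^{-1})$. The derivative of $x_ux_v^{-1}$ is $x_u(\delta_u-\delta_v)x_v^{-1}$. The bounds \eqref{eq:budget} pass to directional derivatives, which exist for almost every $w$. So Lemma~\ref{lem:up} and \eqref{eq:res} show that the differential of $h$ has operator norm at most
\[
(1+O(\eps\log n))\sqrt{R(u,v)}
\]
almost everywhere on this set.

Let $\chi(w)$ be $1$ for $M\le\eta/3$, be $0$ for $M\ge2\eta/3$, and be linear in $M$ in between. By Lemma~\ref{lem:lip}, $\chi$ is $1$-Lipschitz, and with high probability it equals $1$ in a neighborhood of $w$. The function $\chi h$ extends by zero to an equivariant Lipschitz function, so it has mean zero by \eqref{eq:sym}. Applying Fact~\ref{fact:gauss} to each of its $\dim\GG$ coordinates gives
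\[
\E|\chi h|^2\le(1+O(\eps\log n))\dim\GG\cdot R(u,v)+O(n^{-B}).
\]
By Lemmas~\ref{lem:couple} and~\ref{lem:up}, with high probability the algorithm's $\log(x_ux_v^{-1})$ is within $O(n^{-B})$ of $\chi h$. We have $|e^a-I|\le|a|$ for $a\in\lie$, and the squared error never exceeds $4r$. So this discrepancy and all failure events add $O(n^{-B})$ to the mean squared error. For $B$ large, that is at most $\eps R(u,v)$.
\end{proof}

\section{Summary}

When effective resistances are inverse polylogarithmic, rotations can be synchronized as accurately as real numbers, and in nearly linear time. Three ideas make this possible. Flattening the expanders lets us sparsify noisy measurements with almost no loss of information. Moving light edges along anchors postpones their use until there are enough of them to be informative. Tracking a Lipschitz constant replaces the independence that elimination destroys.

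We have not optimized the exponent $\kappa$, and the algorithm as stated is not practical. A polylogarithmic gap remains between our hypothesis and the necessary condition of Proposition~\ref{pro:lower}. Our proof also relies on Gaussian noise, and does not cover outliers.

\appendix

\section{Constructing Elimination Chains}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Start with all edges unassigned. While their total weight $\mathcal W$ exceeds $\tau N$, add a loop of weight $\tau$ at every vertex and apply Theorem~\ref{thm:sw}. We pad the graph with $n$ isolated edges of weight $1/n$, so that the call succeeds with high probability in $n$. For $\phi=\Theta(\log^{-3}n)$, the edges between parts weigh at most $\mathcal W/2$. The unassigned edges inside each part with at least two vertices of $H$ form one $X_i$.

There are $O(\log n)$ rounds, so each vertex lies in $O(\log n)$ of the $X_i$. The edges that remain form $L$, which gives (b). The cut around a single vertex shows that its degree in $X_i$ is at least $\phi\tau$. Each $X_i$ has conductance at least $\phi$, so it has gap $\lambda=\phi^2/2$ by Cheeger's inequality. This gives (a).

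For an edge $e=(u,v)$ of $X_i$, let $r_e=\lambda^{-1}(1/d_u+1/d_v)$. The gap implies $R_{X_i}(u,v)\le r_e$. Let $\gamma$ be a large multiple of $\eps^{-2}\log n$. Keep $e$ independently with probability $p_e=\min(1,\gamma c_er_e)$, and give it weight $c_e/p_e$. When $p_e<1$, the quadratic form of the kept edge is at most $1/\gamma$ times that of $X_i$. So Fact~\ref{fact:bern} gives (c).

Every kept edge has weight at least $1/(\gamma r_e)=\Omt(\tau)$. The sum of the $p_e$ in $X_i$ is at most $\gamma/\lambda$ times its number of vertices, so a Chernoff bound gives (d).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elim}]
In this proof $d_v$ is the weighted degree in $S$.

\emph{Choosing $F$.} Call a vertex eligible if its light edges weigh at most $8\tau$ in total, and its number of edges in $S$ is at most four times the average. At least half the vertices are eligible. Every weighted degree in $H$ is at least $\eta^{-9}/2$ by the bound on resistances. As $\tau=\eta^{-8}$, an eligible vertex has $d_v\ge\eta^{-9}/8$.

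Following \cite{KLPSS16}, mark each eligible vertex independently with probability $1/4$. Let $F$ consist of the marked vertices $v$ whose edges in $S$ to marked vertices weigh at most $d_v/2$. By Markov's inequality, a marked vertex is in $F$ with probability at least $1/2$. So $\E|F|\ge N/16$, and $|F|\ge N/32$ with probability at least $1/32$. With high probability, one of $O(\log n)$ trials succeeds. Each vertex of $F$ has a neighbor outside $F$, so $|F|<N$.

Let the anchor of $v\in F$ be its heaviest edge in $S$ to $C$. As $v$ has $\Ot(1)$ edges in $S$, we obtain (a). Anchors are distinct and have weight $\Omt(\eta^{-9})$. So the sum in (b) is at most
\[
16\tau\sum_{v\in F}|a_v|^2\le\Ot(\eta)\norm{y}_S^2\le\eps^2\norm{y}_S^2 .
\]

\emph{Choosing $Q$.} Let $\Lambda$ be a large multiple of $\log n$, and let $\gamma$ be an integer that is a large multiple of $\Lambda\eps^{-2}\log n$. For each edge of $S$, do the following $\gamma$ times independently. Orient the edge at random, and extend it at both ends by random walks in $S$ that stop on reaching $C$. If the resulting walk $p$ has length at most $\Lambda$, add it to $Q$ with weight $c_p=1/(\gamma\,r(p))$, where $r(p)$ is the sum of $1/c_e$ along $p$. The bounds on the number, length and weight of the walks follow.

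For a directed walk $p=(v_0,e_1,\dots,e_k,v_k)$ with $k\geq1$, ends in $C$ and interior vertices in $F$, let
\[
\omega(p)=\prod_{i=1}^kc_{e_i}\Big/\prod_{i=1}^{k-1}d_{v_i}.
\]
A trial for $e_i$ produces $p$, with the chosen edge in position $i$, with probability $\omega(p)/(2c_{e_i})$. Summing over $i$ and over the trials, the expected total weight given to $p$ is $\omega(p)/2$, provided that $k\le\Lambda$.

We need two properties of $\omega$. First, the $\omega$-weighted number of traversals of a directed edge $e$ is $c_e$, because the weights of the possible continuations at either end sum to $1$. Second, on walks starting at $v_0$, the measure $\omega$ is $d_{v_0}$ times the law of the random walk stopped on its return to $C$. As $\dv\zeta=0$ on $F$, each increment of $\zeta$ after the first has conditional mean zero under this law. So the cross terms in $|\zeta(p)|^2$ vanish. Since $y(p)=\zeta(p)$,
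\[
\frac12\sum_p\omega(p)|y(p)|^2=\frac12\sum_p\omega(p)\sum_i|\zeta_{e_i}|^2=\norm{\zeta}_S^2 .
\]

Let $k_e$ be the length of the walk in a trial for $e$. By Cauchy--Schwarz, walks longer than $\Lambda$ contribute at most $\sum_ec_e|y_e|^2\,\E[k_e\mathbf 1(k_e>\Lambda)]$ to the left side. Each step from $F$ reaches $C$ with probability at least $1/2$, so this is at most $(\eps/2)\norm{y}_S^2$. For a walk in $Q$,
\[
c_p|y(p)|^2\le c_p\,r(p)\sum_ic_{e_i}|y_{e_i}|^2\le(\Lambda/\gamma)\norm{y}_S^2 .
\]
Fact~\ref{fact:bern}, applied to these quadratic forms on edge functions, gives (c).

The total in (d) has expectation at most $c_e$. A walk that uses $e$ exactly $t$ times has $r(p)\ge t/c_e$, so it contributes at most $c_e/\gamma$. A Chernoff bound gives (d).

\emph{Comparing energies.} Applying (c) to $y=\zeta=\nabla(z-f)$ gives
\[
(1-\eps)\norm{\nabla(z-f)}_S^2\le\sum_{p\in Q}c_p|(\nabla z)(p)|^2 .
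\]
The right side is the energy of $z$ on the walk edges of $H'$, which proves the first claim in (e). By (b) for $y=\nabla z$, the norm of $\nabla z$ on $L$ is within $\eps\norm{\nabla z}_S$ of its norm on the moved light edges. We also have $\norm{\nabla z}_S^2=\norm{\nabla(z-f)}_S^2+\norm{\nabla f}_S^2$. Combining these with Lemma~\ref{lem:decomp}(c) proves the second claim.
\end{proof}

\section{The Initial Estimate in an Expander}

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Let $p_t(u,v)=P^t(u,v)/d_v$, which is symmetric in $u$ and $v$. Let $\beta=(1-\lambda/2)^2\ge1/4$ and $h_t=\vol^{-2}+\beta^t\mu^{-2}$. The spectral theorem gives
\begin{equation}\label{eq:heat}
\sum_vd_v\,p_t(u,v)^2\le\frac1\mu,\qquad\sum_vd_v\Bigl(p_t(u,v)-\frac1{\vol}\Bigr)^2\le\frac{\beta^t}\mu .
\end{equation}
In particular $p_t(u,v)^2\le2h_t$, and by the choice of $T$,
\begin{equation}\label{eq:mixed}
|\vol\cdot p_T(u,v)-1|\le\eta^3 .
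\end{equation}

Write Step 1 as $Z^{t+1}=\mathcal MZ^t+N^t$. Here $\mathcal M$ is the update with each measurement replaced by its group part, and $N^t$ collects the noise terms. The $(u,v)$ block of $\mathcal M^t$ is $P^t(u,v)$ times an average of products of at most $t$ group parts. So it has operator norm at most $d_vp_t(u,v)$, and
\[
(\mathcal M^tZ^0)_u=p_t(u,o)\bigl(I+O(t\eta^3)\bigr).
\]

The remaining term is $Z_u^t-(\mathcal M^tZ^0)_u=\sum_{s<t}(\mathcal M^{t-1-s}N^s)_u$. Each round uses fresh copies, and the noise in $c_eY_e$ has variance $\Ot(c_e)$. So, given the earlier rounds, the $s$th summand is a centered Gaussian matrix with expected squared norm at most
\[
\Ot(1)\sum_{e=(v,v')}c_e\,p_{t-1-s}(u,v)^2\,|Z_{v'}^s|^2 ,
\]
where the sum includes both orientations of every edge.

Let $q$ be a large multiple of $\log n$. Let $m_t(u)$ and $V_t(u)$ be the squared $L^q$ norms of $|Z_u^t|$ and $|Z_u^t-(\mathcal M^tZ^0)_u|$. Burkholder's inequality \cite{Bur88} bounds the $L^q$ norm of a martingale by $q-1$ times that of its square function. Gaussian $L^q$ norms are $O(\sqrt q)$ times $L^2$ norms. Together with the triangle inequality in $L^{q/2}$, these give
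\begin{equation}\label{eq:rec}
V_t(u)\le\Ot(1)\sum_{s<t}\sum_{e=(v,v')}c_e\,p_{t-1-s}(u,v)^2\,m_s(v'),\qquad m_t(u)\le2r\,p_t(u,o)^2+2V_t(u).
\end{equation}

We prove by induction on $t\le T$ that
\[
\sum_ud_um_t(u)\le\frac{4r}\mu\qquad\text{and}\qquad\max_um_t(u)\le8r\,h_t .
\]
Assume both bounds for all $s<t$. Summing \eqref{eq:rec} against $d_u$ and using \eqref{eq:heat} gives $\sum_ud_uV_t(u)\le\Ot(\mu^{-2})$. Next, substitute $p^2\le2\vol^{-2}+2(p-1/\vol)^2$ into \eqref{eq:rec}. Use the first inductive bound on the first term and the second on the other. This gives
\[
V_t(u)\le\Ot(1)\sum_{s<t}\Bigl(\frac1{\mu\vol^2}+\frac{\beta^{t-1-s}}\mu\,h_s\Bigr)\le\Ot(1/\mu)\,h_t .
\]
As $1/\mu\le\Ot(\eta^8)$, the second inequality in \eqref{eq:rec} completes the induction.

We have $h_T\le2\vol^{-2}$, so $V_T(u)\le\Ot(\eta^8)\vol^{-2}$. By Markov's inequality for the $q$th moment and \eqref{eq:mixed}, with high probability $|\vol\cdot Z^T_u-I|\le\Ot(\eta^3)$ for all $u$. The nearest group element is at most twice as far from $I$, and the lemma follows.
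\end{proof}

\section{Analysis of the Model Run}

The nonlinear terms in $\oplus$ and $\sh$ are smooth functions with zero differential at the origin, composed with the $1$-Lipschitz map $a\mapsto\hat a$. So they are $O(\eta)$-Lipschitz everywhere. By induction, an expression that combines $k\le\Ot(1)$ terms by $\oplus$, possibly followed by $\sh$, equals the sum of its terms plus a \emph{remainder}, and
\begin{equation}\label{eq:rem}
\text{changing the terms by $\Delta_1,\dots,\Delta_k$ changes the remainder by at most }\Ot(\eta)\textstyle\sum_i|\Delta_i| .
\end{equation}

We also record the properties of $K$. We have $K\nabla z=(I-P^T)z$. Moreover $Ky=(I-P^T)z^*$, where $z^*$ minimizes $\norm{y-\nabla z}_X$, and $Ky$ has mean zero. The eigenvalues of $P$ lie in $[0,1]$, and $P$ is stochastic. So
\begin{equation}\label{eq:K}
\norm{\nabla Ky}_X\le\norm{y}_X,\qquad|Ky|_D\le\lambda^{-1/2}\norm{y}_X,\qquad\max_u|(Ky)_u|\le T\max_e|y_e| .
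\end{equation}
By \eqref{eq:mixed}, the map $z\mapsto P^Tz-\bar z$ has norm at most $\eta^3$, both for $|\cdot|_D$ and for the maximum norm.

In a round of \eqref{eq:model}, we have $\rho=\xi+\nu^j-\nabla z+\mathsf r_1$, and the new value of $z$ is $z^+=z+\theta-\bar z+\mathsf r_2$, where $\mathsf r_1$ and $\mathsf r_2$ are remainders. Therefore
\begin{equation}\label{eq:step}
z^+=K(\xi+\nu^j)+\bigl[(P^Tz-\bar z)+K\mathsf r_1+\mathsf r_2\bigr].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $y^k=\xi+\nu^J$ on $H_k$. As $c_e\sigma_e^2=1$ on raw edges, we have $\|\dot\nu^J\|^2\le1/(1-\eps)$ and $\|\dot\nu^j\|\le\Ot(1)$ at every level. In particular $\|\dot y^0\|_{H_0}^2\le1/(1-\eps)$. We show that if $\|\dot y^k\|_{H_k}\le2$, then
\begin{equation}\label{eq:level}
\|\dot y^{k+1}\|_{H_{k+1}}^2+\|\nabla\dot f^k\|_{S^k}^2\le\|\dot y^k\|_{H_k}^2+O(\eps).
\end{equation}
The assumption then holds at every level by induction, and summing \eqref{eq:level} gives the second bound in \eqref{eq:budget}. We drop the index $k$, and note that $\|\dot\xi\|_H\le4$.

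\emph{Flattening.} Let $X$ be the disjoint union of the $X_i$, with a separate copy of a vertex for each $X_i$ that contains it. We apply $K$, $P$ and the mean $\bar z$ within each component. By \eqref{eq:rem}, \eqref{eq:K} and $|\bar z|_D\le|z|_D$,
\[
\|\dot{\mathsf r}_1\|_X\le\Ot(\eta)(1+|\dot z|_D),\qquad|\dot\theta|_D\le\Ot(1)(1+|\dot z|_D),\qquad|\dot{\mathsf r}_2|_D\le\Ot(\eta)(1+|\dot z|_D).
\]
So the bracket in \eqref{eq:step} contributes at most $\Ot(\eta)(1+|\dot z|_D)$ to $|\dot z^+|_D$, and the first term contributes $\Ot(1)$. Since the run starts from $z=0$, we get $|\dot z|_D\le\Ot(1)$ and $|\dot\theta|_D\le\Ot(1)$ in every round.

In the last round the first term of \eqref{eq:step} is $Ky$. So the final $z$ satisfies
\[
\norm{\nabla\dot z}_X\le\norm{\dot y}_X+\Ot(\eta).
\]
On $S$, the function $\psi$ is $\nabla z$ plus a remainder. Degrees in $S_i$ are at most $1+\eps$ times those in $X_i$, so the remainder contributes $\Ot(\eta)|\dot z|_D$ to $\|\dot\psi\|_S$. By Lemma~\ref{lem:decomp}(c),
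\begin{equation}\label{eq:flat}
\|\dot\psi\|_S^2+\norm{\dot y}_L^2\le\norm{\dot y}_H^2+O(\eps).
\end{equation}
This gives the first bound in \eqref{eq:budget}.

\emph{Elimination.} On the edge of a walk $p$, the function $y^{k+1}$ is $\psi(p)$ plus a remainder. By \eqref{eq:rem}, Cauchy--Schwarz and Lemma~\ref{lem:elim}(d), these remainders contribute $\Ot(\eta)\|\dot\psi\|_S$ to the norm of $\dot y^{k+1}$. So, by Lemma~\ref{lem:elim}(c), the squared norm of $\dot y^{k+1}$ on the walk edges is at most
\[
\|\dot\psi\|_S^2-\|\nabla\dot f\|_S^2+O(\eps).
\]
On a light edge, $y^{k+1}_e$ is $y_e-a_u+a_v$ plus a remainder. By \eqref{eq:rem} and Lemma~\ref{lem:elim}(b), the squared norm of $\dot y^{k+1}$ on these edges is at most $\norm{\dot y}_L^2+O(\eps)$. Discarding loops only decreases norms. Adding the two bounds and using \eqref{eq:flat} proves \eqref{eq:level}.

\emph{Individual values.} Degrees in $X$ are $\Omt(\eta^{-8})$, so the bounds on $|\dot z|_D$ and $|\dot\theta|_D$ show that every $z_u$, $\theta_u$ and $\bar z$ is $\Ot(\eta^4)$-Lipschitz. Every quantity named in the lemma is a $\oplus$-expression in $O(\log n)$ of these and their negatives. By \eqref{eq:rem} it is also $\Ot(\eta^4)$-Lipschitz, and by \eqref{eq:sym} it has mean zero. There are $\Ot(m)$ such quantities, so Fact~\ref{fact:gauss} and a union bound finish the proof.
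\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
We first modify \textsc{Flatten} in a way that does not affect its output. After each round of Step 3, multiply all $x_u$ on the right by $\exp(-\bar z)$, where $z_u$ is the value of $\log x_u$ before the round. Skip this if some $x_u$ was at distance more than $1/2$ from $I$.

\emph{The coupling.} Suppose that round $j$ uses the copy $U(I+\sigma_e\alpha_j^{-1/2}W)V$ of a raw edge $e=(u,v)$. Define
\[
w_e^j=\Pi(x_u^{-1}UWVx_v).
\]
The matrices $x_u$, $x_v$, $U$ and $V$ are unitary and depend only on copies used earlier. So, conditioned on those copies, the $w_e^j$ of this round are independent standard Gaussians in $\lie$. For edges discarded before use, draw $w_e^j$ independently. Then $w$ is a standard Gaussian vector.

Define the \emph{perturbed run} to be the model run on this $w$ with different starting points. In each $X_i$ it starts from the values $\log x_u$ produced by Step 2 of the algorithm if these all have norm at most $\eta^2$, and from $0$ otherwise.

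\emph{The perturbed run is close to the model run.} Let $D_k$ be the largest difference between their values of $\xi_e$ on $H_k$, so that $D_0=0$. Consider a round at level $k$ before which their values of $z$ differ by at most $s$ in the maximum norm. By \eqref{eq:rem}, \eqref{eq:K} and \eqref{eq:step}, their values of $\theta$ differ by at most $\Ot(s+D_k)$, and their values of $z^+$ differ by at most $s/2+\Ot(D_k)$. Hence
\[
D_{k+1}\le\Ot(1)\,(D_k+2^{-J}),
\]
where the factor $\Ot(1)$ does not depend on $J$. There are $O(\log n)$ levels and $\ell\le n^{b+1}$, so $D_k\le2^{-J+O(\log^2n)}$. By the choice of $J$, the values of $\xi$ and $\psi$ in the two runs differ by at most $n^{-B}\eta^3$. The arguments of $\oplus$ and $\sh$ differ by at most $\Ot(\eta^2)$.

\emph{The algorithm agrees with the perturbed run.} With high probability, the last conclusion of Lemma~\ref{lem:lip} holds, and no call to \textsc{Flatten} satisfies the hypothesis of Lemma~\ref{lem:init} while violating its conclusion. Assume both. In the perturbed run, every $\xi_e$ then has norm at most $2\eta^3$, and every argument of $\oplus$ and $\sh$ has norm less than $\eta$. So these operations are exact.

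Suppose that the group parts on $H_k$ are the exponentials of the values $\xi_e$ of the perturbed run, as they are for $k=0$. Then Lemma~\ref{lem:init} applies to each $X_i$, so the perturbed run starts where the algorithm does. Each round of \eqref{eq:model} reproduces a round of the modified Step 3. The measurements on $S^k$ and the group parts on $H_{k+1}$ therefore agree as well. The lemma follows by induction on $k$.
\end{proof}

\section{Back-Substitution}

\begin{proof}[Proof of Lemma~\ref{lem:up}]
Let $z_v=\log x_v$. Near the identity, Steps 3(a) and 3(b) are smooth. To first order, each sets $z_v$ to a weighted average of the terms $\psi_e+z_u$ over edges $e=(v,u)$. The error is $O((\eta+\max|z|)^2)$, and its differential has norm $O(\eta+\max|z|)$ in the maximum norms. There are $O(\log^2n)$ rounds in all. By induction, $\max|z|\le2t\eta$ after $t$ rounds. Each round increases a perturbation of $z$ by at most that of $\psi$, and then by a factor $1+\Ot(\eta)$. This proves the first claims.

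For the last claim, fix a level and drop the index $k$. Degrees are those of $S$. The update in Step 3(b) commutes with multiplying all estimates on the right by one group element. So adding a constant to $\delta$ adds the same constant to the updated value $\delta_v^+$, and we may compute $\delta_v^+$ after subtracting $\delta_v$ from $\delta$. All the matrices involved are within $\Ot(\eta)$ of $I$, so
\begin{equation}\label{eq:jacobi}
\Bigl|\delta_v^+-\sum_{e=(v,u)}\frac{c_e}{d_v}(\dot\psi_e+\delta_u)\Bigr|\le\Ot(\eta)\sum_{e=(v,u)}\frac{c_e}{d_v}\bigl(|\dot\psi_e|+|\delta_u-\delta_v|\bigr).
\end{equation}
It is essential that only differences of $\delta$ appear on the right.

Let $\delta^*$ agree with $\delta$ on $C$ and satisfy $\dv\nabla\delta^*=0$ on $F$. The linear update in \eqref{eq:jacobi} fixes $\delta^*+\dot f$, because $\dv(\dot\psi-\nabla\dot f)=0$ on $F$. Let
\[
\Delta=\delta-\delta^*-\dot f\qquad\text{and}\qquad E=\norm{\nabla\delta^*}_S+\|\dot\psi\|_S .
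\]
The function $\Delta$ vanishes on $C$. On such functions the linear update is self-adjoint for $|\cdot|_D$, and its row sums are at most $1/2$ by Lemma~\ref{lem:elim}(a). So it has norm at most $1/2$. As $\norm{\nabla\delta}_S\le E+\sqrt2\,|\Delta|_D$, inequality \eqref{eq:jacobi} and Cauchy--Schwarz give
\[
|\Delta^+|_D\le\tfrac23|\Delta|_D+\Ot(\eta)E .
\]

After Step 3(a), if $e$ is the anchor of $v$, then $|\delta_v-\delta_{\pi(v)}|\le2|\dot\psi_e|$. Therefore
\[
|\Delta_v|\le2|\dot\psi_e|+|(\nabla\delta^*+\nabla\dot f)_e| .
\]
Since $d_v\le\Ot(c_e)$, we start with $|\Delta|_D\le\Ot(E)$. After $O(\log n)$ rounds we have $|\Delta|_D\le\Ot(\eta)E$.

We now proceed by induction from the last level, where there are no edges. Suppose that $\norm{\nabla\delta}_{H_{k+1}}^2\le2$. Then $E=O(1)$, by the first claim of Lemma~\ref{lem:elim}(e) and \eqref{eq:budget}. The fine part of $\nabla\delta$ is $\dot f^k+\Delta$. So the second claim of Lemma~\ref{lem:elim}(e) gives
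\[
\norm{\nabla\delta}_{H_k}^2\le\norm{\nabla\delta}_{H_{k+1}}^2+\|\nabla\dot f^k\|_{S^k}^2+O(\eps).
\]
Summing these inequalities and using \eqref{eq:budget} shows that $\norm{\nabla\delta}_{H_k}^2\le1+O(\eps\log n)$. This maintains the inductive hypothesis, and for $k=0$ it is the claim.
\end{proof}

\section{The Lower Bound}

\begin{proof}[Proof of Proposition~\ref{pro:lower}]
We use the integration by parts behind the van Trees inequality. Projecting the estimator $\widehat A$ onto the convex hull of $\GG$ does not increase its error, so we may assume that it is bounded. Let $A=g_u^{-1}\widehat Ag_v$. The mean squared error is $\mathcal E=\E|A-I|^2$.

Let $\varphi$ be the real potential with $\varphi_u=1$, $\varphi_v=0$ and energy $1/R(u,v)$. For a unit vector $a\in\lie$, replace every $g_i$ by $g_i\exp(s\varphi_ia)$. This preserves the uniform prior, so $\E\ip Aa$ does not depend on $s$. Differentiating at $s=0$ gives
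\[
\E\bigl[\ip Aa\,\Xi_a\bigr]=\E\ip{aA}a,\qquad\text{where}\quad\Xi_a=\sum_{e=(i,j)}\frac{\varphi_i-\varphi_j}{\sigma_e}\,\ip{W_e}{g_iag_j^{-1}} .
\]
We have $\E\,\Xi_a^2=1/R(u,v)$, $\ip Aa=\ip{A-I}a$ and $\ip{aA}a\ge1-|A-I|$. Summing over an orthonormal basis of $\lie$ and applying Cauchy--Schwarz gives
\[
\dim\GG\cdot\bigl(1-\sqrt{\mathcal E}\bigr)\le\sqrt{\mathcal E\cdot\dim\GG/R(u,v)} .
\]
This rearranges to $\sqrt{\mathcal E}\ge\sqrt{\mathcal R}/(1+\sqrt{\mathcal R})$.
\end{proof}

\end{document}
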